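\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\intC}{\operatorname{int}C}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}

\title{Nonconvex Majorization-Minimization up to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Composite energies with positivity constraints are often minimized by majorization-minimization with a Bregman distance. The convergence theorem of Geiping and Moeller requires the iterates to stay away from the boundary of the kernel's domain. Recent work removes this requirement for convex regularizers and separable kernels that are finite on the boundary, which excludes Burg's entropy, the standard kernel for Poisson data. We prove that with Burg's entropy the outer iterates have finite length for subanalytic problems with a smooth outer function, wherever their limit lies, and that the limit satisfies the KKT conditions in asymptotic form. The regularizer may be nonconvex and discontinuous, and the inner function need only be continuous. A second theorem treats other kernels without assuming Lipschitz gradients. Finally, we show that convergence up to the boundary is false for general kernels: with the log-determinant, the iterates of a semialgebraic problem can accumulate on a whole circle.
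\end{abstract}

\section{Introduction}

Many unknowns in imaging, such as intensities or densities, cannot be negative, and good reconstructions often vanish on part of the image. Bregman methods enforce such constraints through a convex kernel $h$ whose gradient blows up at the boundary of the feasible set $C\subset\R^m$. For composite energies
\begin{equation}\label{eq:E}
E(u)=G(\rho(u))+R(u),\qquad u\in\R^n,\quad \rho(u)\in C,
\end{equation}
Geiping and Moeller \cite{GM} proposed to minimize in each step the nonconvex majorizer
\begin{equation}\label{eq:maj}
E_{u^k}(u)=\tfrac1\tau D_h(\rho(u),z^k)+G(z^k)+\langle\nabla G(z^k),\rho(u)-z^k\rangle+R(u),\qquad z^k=\rho(u^k),
\end{equation}
where $D_h(z',z)=h(z')-h(z)-\langle\nabla h(z),z'-z\rangle$. If $\rho$ is the identity, this is the Bregman proximal gradient method, or NoLips \cite{BBT,BSTV}.

Their main result \cite[Theorem 1]{GM} states that $(z^k)$ has finite length. It assumes the Kurdyka-\L ojasiewicz (K\L) property, continuity of $E$ on its domain, $\rho\in C^1$, strong convexity of $h$, local Lipschitz continuity of $\frac1\tau\nabla h-\nabla G$, and that \emph{the closure of $(z^k)$ lies in the interior of $C$}. For Poisson data, the last condition rules out every limit with a zero entry.

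One would like convergence for all tame data and all kernels, without this condition. We show that this statement is false in general, and that it holds for the kernel used with Poisson data.
\begin{enumerate}
\item For Burg's entropy $h(z)=-\sum_i\log z_i$, subanalytic data, and $G$ with a Lipschitz gradient near the relevant sublevel set, $(z^k)$ has finite length and its limit is an asymptotic KKT point (Theorem \ref{thm:burg}). This is our main result.
\item For general definable kernels in the interior, and for the usual entropy-type kernels up to the boundary, finite length needs no Lipschitz gradient, no continuity of $E$ and no differentiability of $\rho$ (Theorem \ref{thm:other}).
\item For the log-determinant there is a semialgebraic problem that satisfies every hypothesis of \cite[Theorem 1]{GM} except the interior condition, and whose iterates do not converge (Theorem \ref{thm:counter}).
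\end{enumerate}
We study the main algorithm of \cite{GM}, in which \eqref{eq:maj} is minimized globally, and we assume definability rather than only the K\L\ property. In the interior, \cite{GM} also allows subproblems that are solved only to stationarity. We do not treat that variant.

\subsection{Related Work}

The standard convergence proofs combine sufficient decrease, a slope bound and the K\L\ inequality \cite{ABS,BSTV,GM}. The Euclidean slope bound fails at the boundary. For convex problems, Bauschke, Bolte and Teboulle \cite{BBT} prove convergence of the iterates for kernels that are finite on the boundary. For logarithmic barriers, De Marchi, Malitsky and Taylor \cite{DMT} give tight rates for the function values of convex problems.

The closest results are those of Chen and So \cite{CS}, for the Shannon entropy with linear constraints, and of Chen, Fan and So \cite{CFS}, for separable kernels and convex, locally Lipschitz $R$. Both take $\rho$ to be the identity and rest on a scaled K\L\ inequality. In \cite{CFS} this inequality is proved for continuous subanalytic functions when the kernel has a closed domain. It is also shown there to \emph{fail} for Burg's entropy, already for $E(z)=z$ on $[0,\infty)$. The reason is that the boundary is infinitely far away in the Hessian metric of this kernel. We know of no earlier general convergence theorem for tame problems in this case.

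Several ideas in our proofs come from elsewhere. Dividing the energy by its leading term and subtracting the limit is the control function technique from the proof of Thom's gradient conjecture by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}. We apply it recursively, with monomials in place of powers of the radius. Lemma \ref{lem:sharp} is a version of De Giorgi's energy dissipation estimate \cite{AGS}, and comparison with a definable curve is the talweg method \cite{K,BDLM}. Coordinates that flatten a separable Hessian metric are used in \cite{CFS}. Spiralling gradient trajectories for singular metrics were constructed by Grandjean \cite{Gr}.

\subsection{Organization of this work}

Section \ref{sec:principle} explains the idea and fixes the setting. Section \ref{sec:conv} proves convergence for Burg's entropy. Section \ref{sec:kernels} treats other kernels and gives the counterexample.

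\section{The General Principle}\label{sec:principle}

A small example shows what has to be controlled. In the coordinates $x_i=\log z_i$, the Hessian metric of Burg's entropy is Euclidean. Consider the gradient flow of $E=z_1(1+z_2)$ in these coordinates, and use $t=-\log E$ as time. Then $x_1\sim-t$ and $x_2\sim-\log t$. The curve $x$ has infinite length, so no K\L\ inequality can hold in this metric. However, dividing $E$ by the monomial $z_1$ and subtracting the limit $1$ leaves the function $z_2$, which is a new energy for the slower coordinate.

We will show that such a reduction is always possible. Each reduction removes one dimension, so the process ends after at most $m$ steps.

\subsection{The Algorithm}

We set $E=+\infty$ outside $\rho^{-1}(C)$ and assume the following throughout.

\medskip\noindent\textbf{Assumptions A:}
\begin{itemize}
\item $h$ is proper, lower semi-continuous, convex and essentially smooth, and $C=\overline{\operatorname{dom}h}$.
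\item $G$ is differentiable on $\intC$, the function $Lh-G$ is convex there, and $0<\tau<1/L$.
\item $\rho$ is continuous, $E$ is lower semi-continuous and coercive, and $E(u^0)<\infty$.
\item The iterates satisfy $z^k\in\intC$ and are generated by the following scheme.
\end{itemize}
\begin{center}
\fbox{\quad\textbf{Main Algorithm:}\qquad $u^{k+1}\in\argmin_u E_{u^k}(u)$\quad}
\end{center}
The condition $z^k\in\intC$ only says that the iteration is defined. For Burg's entropy it follows from $z^0\in\intC$, because $D_h(\cdot,z^k)$ is infinite on the boundary. We write $\U=\{E\le E(u^0)\}$ for the initial sublevel set, which is compact.

\subsection{Tame Functions}

Definability always allows real parameters. We use the following facts about o-minimal structures \cite{vdDM}.
\begin{itemize}
\item[(T1)] A definable function of $r>0$ is $C^1$ and monotone near $0$. A definable family of nonempty sets has a definable selection.
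\item[(T2)] If the structure is polynomially bounded, every positive definable function $g$ satisfies $g(r)\sim cr^p$ and $rg'(r)/g(r)\to p$ as $r\downarrow0$, for some $c>0$ and $p\in\R$.
\end{itemize}
In Section \ref{sec:conv} we fix a polynomially bounded o-minimal structure that contains all power functions $s\mapsto s^p$, $p\in\R$. Miller's structure $\R_{\rm an}^{\R}$ is an example \cite{Mi}. It contains all semialgebraic and all globally subanalytic functions, in particular $\log$, $\exp$ and $\sin$ restricted to compact intervals of their domains.

The Euclidean norm is $|\cdot|$, and $\hat\partial$ and $\partial$ are the Fr\'echet and limiting subdifferentials.

\section{Algorithm Discussion and Convergence}\label{sec:conv}

We first rewrite the method as a proximal iteration in $z$. We then prove a descent inequality whose constant tends to $1$, and finally carry out the reduction described above.

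\subsection{Basic Properties}

Put $\phi=h-\tau G$. For $\rho(u)\in\intC$ we have
\begin{equation}\label{eq:identity}
\tau E_{u^k}(u)=\tau E(u)+D_\phi(\rho(u),z^k).
\end{equation}
Since $\phi-(1-\tau L)h=\tau(Lh-G)$ is convex, $D_\phi\ge(1-\tau L)D_h\ge0$. Hence $E(u^k)$ decreases to a finite limit $E^*$. Define
\[
F(z)=\tau\big(\inf\{E(u):\rho(u)=z\}-E^*\big),\qquad r_k=\tau(E(u^k)-E^*),\qquad \Delta_k=r_k-r_{k+1}.
\]

\begin{lemma}[Reduction]\label{lem:red}
The function $F$ is lower semi-continuous. For $k\ge1$ we have $F(z^k)=r_k$ and
\begin{equation}\label{eq:prox}
r_{k+1}+D_\phi(z^{k+1},z^k)\le F(z)+D_\phi(z,z^k)\qquad\text{for all }z\in\intC.
\end{equation}
In particular, $(1-\tau L)D_h(z^{k+1},z^k)\le\Delta_k$.
\end{lemma}
\begin{proof}
The infimum defining $F$ is attained when it is finite. The sublevel sets of $F$ are therefore images under $\rho$ of sublevel sets of $E$, and are compact. By \eqref{eq:identity}, $u^{k+1}$ minimizes $E$ on its fibre of $\rho$, and \eqref{eq:prox} holds. The last claim is the case $z=z^k$.
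\end{proof}

\subsection{Descent Properties}

For the rest of Section \ref{sec:conv} we add the following.

\medskip\noindent\textbf{Assumptions B:}
\begin{itemize}
\item $C=[0,\infty)^m$ and $h(z)=-\sum_i\log z_i+h_0(z)$, where $h_0$ is convex and differentiable on $\R^m$. The case $h_0=0$ is Burg's entropy.
\item $\nabla G$ and $\nabla h_0$ are Lipschitz on $\mathcal O\cap\intC$ for a bounded open set $\mathcal O\supset\rho(\U)$.
\item The restrictions of $E$ and $\rho$ to $\U$ are definable in the fixed polynomially bounded structure.
\end{itemize}

The function $G$ perturbs the flat metric of Burg's entropy, but only slightly in the coordinates that are close to zero. To express this, for a constant $K>0$ we set
\[
x_i=\chi(z_i)=\log\frac{z_i}{1+Kz_i},\qquad \omega_i(z)=(1+Kz_i)^{-2}=(1-Ke^{x_i})^2,
\]
and we write $|q|_\omega=|(\omega_iq_i)_i|$ and $|\xi|_{1/\omega}=|(\xi_i/\omega_i)_i|$. These two norms are dual to each other. On $\mathcal O\cap\intC$ the weights lie in a fixed interval $[\omega_0,1]$ with $\omega_0>0$.

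\begin{lemma}[Comparison]\label{lem:comp}
There are $K,c,\eta_0>0$ such that for $z\in\rho(\U)\cap\intC$, $x=\chi(z)$, $x'=\chi(z')$ and $|x'-x|\le\eta\le\eta_0$,
\[
\frac{|x'-x|^2}{2(1+c\eta)}\le D_\phi(z',z)\le\frac{1+c\eta}{2}\,|x'-x|_{1/\omega(z)}^2 .
\]
\end{lemma}
\begin{proof}
Let $Z=\diag(z)$ and $P=I+KZ$. Almost everywhere on $\mathcal O\cap\intC$, the matrix $g=Z\nabla^2\phi(z)Z$ has the form $I+ZHZ$ with $\|H\|\le\ell$ for a constant $\ell$, and $g\succeq(1-\tau L)I$. If $M$ bounds the coordinates on $\mathcal O$, then
\begin{align*}
\langle gP\xi,P\xi\rangle&=\langle g\xi,\xi\rangle+2K\langle g\xi,Z\xi\rangle+K^2\langle gZ\xi,Z\xi\rangle\\
&\ge|\xi|^2+\big((1-\tau L)K^2-2K\ell M-\ell\big)|Z\xi|^2 .
\end{align*}
For large $K$ this gives $g\succeq P^{-2}$, and also $g\preceq I+\ell Z^2\preceq P^2$. Since $\chi'(s)=1/(s(1+Ks))$, we obtain
\[
\diag\big(\chi'(z_i)^2\big)\preceq\nabla^2\phi(z)\preceq\diag\big(\chi'(z_i)^2/\omega_i(z)^2\big).
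\]
For small $\eta_0$, the box $\{z':\|\chi(z')-x\|_\infty\le\eta\}$ lies in $\mathcal O\cap\intC$, and $\chi'$ and $\omega_i$ vary on it by factors $1+O(\eta)$. As $\nabla\phi$ is Lipschitz on this box, the almost everywhere bounds on the Hessian integrate to the claimed bounds on $D_\phi$.
\end{proof}

We fix this $K$ and write $f=F\circ\chi^{-1}$, $x^k=\chi(z^k)$ and $d^k=x^{k+1}-x^k$.

\begin{lemma}[Sharp descent]\label{lem:sharp}
For all large $k$ with $\Delta_k>0$ there are $\tilde x^k$ and $q^k\in\hat\partial f(\tilde x^k)$ such that
\begin{gather}
|d^k|+|\tilde x^k-x^k|+|q^k|=O(\sqrt{\Delta_k}),\qquad |f(\tilde x^k)-r_k|=O(\Delta_k),\label{eq:near}\\
|d^k|\,|q^k|_{\omega(z^k)}\le\big(1+O(\sqrt{r_k})\big)\Delta_k.\label{eq:sharp}
\end{gather}
\end{lemma}
\begin{proof}
With $\xi_i=z_i^{k+1}/z_i^k$, Lemma \ref{lem:red} gives $\sum_i(\xi_i-1-\log\xi_i)=O(\Delta_k)$. Hence $|d_i^k|\le|\log\xi_i|=O(\sqrt{\Delta_k})$.

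Write $\|\cdot\|=|\cdot|_{1/\omega(z^k)}$. By \eqref{eq:prox} and Lemma \ref{lem:comp}, there is $\theta\ge1$ with $\theta=1+O(\sqrt{r_k})$ such that
\[
f(x)\ge r_k-g-\tfrac\theta2\|x-x^k\|^2\quad\text{for }\|x-x^k\|\le2\sqrt{r_k},\qquad g:=\Delta_k-\frac{|d^k|^2}{2\theta}.
\]
Taking $x=x^k$ shows $g\ge0$. Define $\sigma>0$ by $\sigma^2=2g+r_k\Delta_k$, so that $2g<\sigma^2\le3\Delta_k$. We minimize
\[
f(x)+\theta\sigma\big(\|x-x^k\|^2+\eta^2\big)^{1/2}
\]
over the ball $\|x-x^k\|\le\sigma$. On the boundary sphere this function is at least $r_k-g+\theta\sigma^2/2>r_k$, and at the centre it equals $r_k+\theta\sigma\eta$. For small $\eta>0$, a minimizer $\tilde x^k$ therefore lies in the open ball.

The negative gradient of the second term at $\tilde x^k$ is a Fr\'echet subgradient $q^k$ of $f$ with $|q^k|_{\omega(z^k)}\le\theta\sigma$. Moreover, $r_k-g-\theta\sigma^2/2\le f(\tilde x^k)\le r_k$. This proves \eqref{eq:near}. Finally,
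\[
\theta\sigma|d^k|\le\theta^{3/2}\Big(\frac{\sigma^2}2+\frac{|d^k|^2}{2\theta}\Big)=\theta^{3/2}\Big(1+\frac{r_k}2\Big)\Delta_k.\qedhere
\]
\end{proof}

The K\L\ argument tolerates any constant on the right of \eqref{eq:sharp}. We need the constant $1$, because we will subtract the leading part of the motion from both sides.

\subsection{Convergence Properties}

Exponentials of vectors are taken coordinatewise. For a subspace $W\subset\R^m$, we write $x_W$ for the orthogonal projection of $x$ onto $W$, and $I(W)=\{i:e_i\in W\}$, where $e_i$ are the unit vectors.

\begin{definition}
A set $\Lambda\subset\R^m\times\R\times\R^m$ is a \emph{contact set} if $\{(e^x,r,q):(x,r,q)\in\Lambda\}$ is definable and $\dot r=\langle q,\dot x\rangle$ along every $C^1$ curve in $\Lambda$.
\end{definition}

For $a\in\R^m$ and $c_1,c_2\in\R$, the diffeomorphism
\begin{equation}\label{eq:contact}
(x,r,q)\mapsto\big(x,\ re^{\langle a,x\rangle+c_1}-c_2,\ e^{\langle a,x\rangle+c_1}(q+ra)\big)
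\end{equation}
maps contact sets to contact sets. This follows from the product rule and from the fact that $e^{\langle a,x\rangle}$ is a definable monomial in $e^x$.

\begin{lemma}[Asymptotic homogeneity]\label{lem:hom}
Let $\Lambda$ be a contact set. For $(x,r,q)\in\Lambda$ with $r>0$ write $t=-\log r$ and $w=-q/r$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that $|w|\ge c$ whenever $t$ is large.
\item[(b)] Let $W$ be a subspace, $V=W^\perp$ and $\beta\in W$. There is $\eps>0$ such that, for large $t$, the conditions $|w_V|\le r^{1/5}(1+|w|)$ and $|x_W-t\beta|\le\eps t$ imply
\[
|\langle w,\beta\rangle-1|\le e^{-\eps t}(1+|w|).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a curve in $\Lambda$, parametrized by small $r>0$, along which $(e^x,q)$ is definable. By (T1) and (T2) it is eventually $C^1$, and $dx/dt$ has a finite limit. The contact condition reads
\begin{equation}\label{eq:euler}
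\langle w,dx/dt\rangle=1.
\end{equation}
If (a) failed, (T1) would give such a curve with $w\to0$, contradicting \eqref{eq:euler}.

For (b) and $N\ge1$, let $\Theta(N,r)$ be the supremum of $|\langle w,\beta\rangle-1|/(1+|w|)$ over the points of $\Lambda$ at level $r$ with
\[
|w_V|\le r^{1/5}(1+|w|),\qquad\|x_W-t\beta\|_\infty\le\log N,
\]
where $\sup\emptyset=0$. The last condition says that certain monomials in $(e^x,r)$ lie in $[1/N,N]$, so $\Theta$ is definable.

Fix $N$. Along any curve as above that satisfies these two conditions, $dx_W/dt\to\beta$ and $dx_V/dt$ is bounded. By \eqref{eq:euler}, $\langle w,\beta\rangle-1=o(1+|w|)$ along it. By (T1), it follows that $\Theta(N,r)\to0$ as $r\downarrow0$. Hence
\[
\bar r(N)=\sup\{s\le1:\Theta(N,r)\le1/N\text{ for all }0<r<s\}
\]
is positive and definable. By (T2), there is $p>0$ with $\bar r(N)>N^{-p}$ for large $N$. Choosing $N=r^{-1/p}$ proves (b) with $\eps=1/p$.
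\end{proof}

The next definition describes the property that survives each reduction. Implied constants and $\omega_0>0$ do not depend on $t$, and $t_0$ may always be increased.

\begin{definition}\label{def:curve}
Let $\Lambda$ be a contact set, $W$ a subspace and $V=W^\perp$. Let $x:[t_0,\infty)\to\R^m$ be locally Lipschitz with coordinates bounded above, and let $x_i(t)\le-t$ for $i\notin I(W)$. We call $x$ a \emph{$W$-descent curve} for $\Lambda$ if almost every time $t$ is labelled either steep or regular, such that the following holds.
\begin{itemize}
\item At \emph{steep} times, $|\dot x_W|=O(e^{-t/4})$.
\item At \emph{regular} times we are given $(\tilde x,\tilde r,q)\in\Lambda$ with $\tilde r>0$, and weights $\omega_i\in[\omega_0,1]$ with $1-\omega_i=O(e^{x_i})$. With $w=-q/\tilde r$, they satisfy
\begin{gather*}
|\tilde x-x|+|\tilde re^t-1|=O(e^{-t/4}),\qquad |w_V|=O(e^{-t/4})(1+|w|),\\
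|\dot x_W|\,|w|_\omega\le1+O(e^{-t/4}).
\end{gather*}
\end{itemize}
\end{definition}

\begin{lemma}[Dimension reduction]\label{lem:main}
Let $x$ be a $W$-descent curve.
\begin{enumerate}
\item[(i)] For each $i\in I(W)$, the function $e^{x_i}$ has finite total variation.
\item[(ii)] If $J=\{i\in I(W):x_i\to-\infty\}$ is nonempty, there are regular times tending to infinity along which $w$ is bounded and $w_i<0$ for all $i\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\dim W$. There is nothing to prove for $W=\{0\}$. All statements below concern large $t$ outside a null set.

\emph{Step 1: speed bounds.} By Lemma \ref{lem:hom}(a), $|w|$ is bounded away from zero at regular times. Thus $\dot x_W$ and $x_W/t$ are bounded.

Let $\beta$ be a cluster point of $x_W/t$. There is $\eps=\eps_\beta\in(0,1/4]$ such that $|x_W/t-\beta|\le\eps$ implies
\begin{equation}\label{eq:cone}
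x_i\le-\eps t\ \text{ if }\beta_i\ne0,\qquad |\langle w,\beta\rangle-1|=O(e^{-\eps t})|w|\ \text{ at regular times}.
\end{equation}
For $i\notin I(W)$ the first claim follows from the definition. For $i\in I(W)$ we have $x_i=(x_W)_i$, and $\beta_i\le0$ because $x_i$ is bounded above. So the first claim holds once $\eps\le|\beta_i|/2$. The second claim is Lemma \ref{lem:hom}(b) at the point $(\tilde x,\tilde r,q)$.

By \eqref{eq:cone}, $\omega_i=1-O(e^{-\eps t})$ on the support of $\beta$. The Cauchy-Schwarz inequality then gives $1\le(|\beta|+O(e^{-\eps t}))|w|_\omega$ at regular times. Therefore
\begin{equation}\label{eq:speed}
|\dot x_W|\le|\beta|+O(e^{-\eps t}),
\end{equation}
which also holds at steep times. If \eqref{eq:cone} holds at the same time for two cluster points $\beta$ and $\beta'$, the same argument applies to their mean and gives
\begin{equation}\label{eq:speed2}
|\dot x_W|\le\tfrac12|\beta+\beta'|+o(1).
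\end{equation}

\emph{Step 2: $x_W/t$ converges.} Let $b$ be a cluster point of minimal norm $c$, and suppose that $x_W/t$ does not converge to $b$. Then there are $\eta\in(0,\eps_b)$ and times $s_n<t_n$ with $s_n\to\infty$, such that $x_W(s_n)/s_n\to b$ and $|x_W/t-b|\le\eta$ on $[s_n,t_n]$, with equality at $t_n$. Passing to a subsequence, $x_W(t_n)/t_n\to b'\ne b$.

By \eqref{eq:speed}, $|x_W(t)|\le(c+o(1))t$ on $[s_n,t_n]$. Minimality of $c$ gives $|b'|=c$, and hence $c':=|b+b'|/2<c$. The derivative of $x_W/t$ is $O(1/t)$. So there is $\sigma\in(0,1)$ such that, for large $n$,
\[
|x_W/t-b'|\le\min(\eps_{b'},\eta/2)\quad\text{on }[\sigma t_n,t_n].
\]
This interval cannot contain $s_n$, so it lies in $[s_n,t_n]$, and \eqref{eq:speed2} applies on it. We obtain $|b'|\le\sigma c+(1-\sigma)c'<c$, a contradiction. Thus $x_W/t\to b$.

If $b=0$, then \eqref{eq:speed} shows that $x_W$ has finite length, so (i) holds and $J$ is empty. From now on let $b\ne0$, and put
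\[
a=b/|b|^2,\qquad W'=W\cap b^\perp,\qquad\eps=\eps_b,\qquad\delta(t)=e^{-\eps t}.
\]
Then \eqref{eq:cone} and \eqref{eq:speed} hold with $\beta=b$ for all large $t$.

\emph{Step 3: removing the direction $b$.} At regular times, \eqref{eq:cone} gives $\langle w-a,a\rangle=O(\delta)|w|$, and $\omega_i=1-O(\delta)$ on the support of $a$. We expand $|a+(w-a)|_\omega^2$ and use that $|w|$ is bounded away from zero. This yields
\begin{equation}\label{eq:pyth}
|a|^2+|w-a|_\omega^2\le(1+O(\delta))|w|_\omega^2 .
\end{equation}
Let $\alpha=\langle a,\dot x\rangle$, so that $|\dot x_W|^2=\alpha^2|b|^2+|\dot x_{W'}|^2$. Since $|a||b|=1$, the Cauchy-Schwarz inequality in $\R^2$ gives, at regular times,
\[
\alpha+|\dot x_{W'}|\,|w-a|_\omega\le|\dot x_W|\big(|a|^2+|w-a|_\omega^2\big)^{1/2}\le1+O(\delta).
\]
At steep times $\alpha=O(\delta)$. At times of either kind, \eqref{eq:speed} gives
\[
0\le|\dot x_{W'}|^2\le|b|^2(1-\alpha^2)+O(\delta)\le2|b|^2(1-\alpha)+O(\delta).
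\]
Define $\gamma(t)=t-\langle a,x(t)\rangle-A\delta(t)$, so that $\dot\gamma=1-\alpha+A\eps\delta$. For a sufficiently large constant $A$, the preceding estimates become
\begin{gather}
\dot\gamma\ge\delta,\qquad|\dot x_{W'}|^2\le2|b|^2\dot\gamma,\qquad\dot\gamma\ge\tfrac12\ \text{ at steep times},\label{eq:g1}\\
|\dot x_{W'}|\,|w-a|_\omega\le\dot\gamma\ \text{ at regular times}.\label{eq:g2}
\end{gather}

\emph{Step 4: $\gamma$ is bounded.} Since $|x_W|/t\to|b|$, there are times tending to infinity along which $\liminf|\dot x_W|\ge|b|$. These times are eventually regular, and $|w|_\omega\le|a|+o(1)$ along them. By \eqref{eq:pyth},
\begin{equation}\label{eq:wa}
w\to a\quad\text{along a sequence of regular times tending to infinity}.
\end{equation}
Apply \eqref{eq:contact} with $c_1=c_2=0$ to the corresponding points of $\Lambda$. The images have level $(1+o(1))e^{-\gamma}$, and their normalized covector is $w-a\to0$. If $\gamma\to\infty$, this contradicts Lemma \ref{lem:hom}(a). So $\gamma$ increases to a finite limit $\gamma^*$.

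\emph{Step 5: a new descent curve.} Put
\[
\lambda=e^{\gamma^*-\gamma}-1,\qquad t'=-\log\lambda .
\]
Then $t'\to\infty$, the change of time is locally bi-Lipschitz, and $dt'/dt\ge\dot\gamma/\lambda$. Let $\Lambda'$ be the image of $\Lambda$ under \eqref{eq:contact} with $c_1=\gamma^*$ and $c_2=1$. We claim that $x$, as a function of $t'$, is a $W'$-descent curve for $\Lambda'$.

By \eqref{eq:g1}, $\lambda\ge\gamma^*-\gamma\ge\delta/\eps\ge\delta$, so $t'\le\eps t$. If $i\notin I(W')$, then $i\notin I(W)$ or $b_i\ne0$. In both cases $x_i\le-\eps t\le-t'$.

We label a time as steep for the new curve if it was steep before, or if $\delta\ge\lambda^{3/2}$. We have
\[
|dx_{W'}/dt'|\le\lambda|\dot x_{W'}|/\dot\gamma .
\]
By \eqref{eq:g1}, this is $O(\lambda)$ in the first case and $O(\lambda\delta^{-1/2})=O(\lambda^{1/4})$ in the second. Both bounds are $O(e^{-t'/4})$.

All remaining times were regular and satisfy $\delta<\lambda^{3/2}$. We label them regular, keep the weights, and take the image $(\tilde x,\tilde r',q')\in\Lambda'$ of $(\tilde x,\tilde r,q)$. Since $\tilde re^{\langle a,\tilde x\rangle+\gamma^*}=(1+\lambda)(1+O(\delta))$, we find
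\begin{equation}\label{eq:new}
\tilde r'=\lambda\big(1+O(\lambda^{1/2})\big),\qquad w':=-\frac{q'}{\tilde r'}=\big(1+O(\lambda^{1/2})\big)\frac{w-a}{\lambda},
\end{equation}
where the error factors are scalars. Also $|\tilde x-x|=O(\delta)=O(\lambda)$. By \eqref{eq:g2} and \eqref{eq:new},
\[
|dx_{W'}/dt'|\,|w'|_\omega\le1+O(\lambda^{1/2}).
\]
Finally, let $V'=(W')^\perp=V\oplus\R b$. The bound on $w_V$ and \eqref{eq:cone} give $|(w-a)_{V'}|=O(\delta)(1+|w-a|)$. Hence
\[
|w'_{V'}|=O(\delta/\lambda)+O(\delta)|w'|=O(\lambda^{1/2})(1+|w'|).
\]
Since $\lambda=e^{-t'}$, the claim is proved.

\emph{Step 6: conclusion.} Let $i\in I(W)$. If $b_i\ne0$, then $x_i\le-\eps t$ and $\dot x_i$ is bounded, so $e^{x_i}$ has finite variation. If $b_i=0$, then $i\in I(W')$ and the induction hypothesis applies. This proves (i).

For (ii), note that $a_i<0$ for $i\in J\setminus I(W')$. If $J\cap I(W')$ is empty, the times in \eqref{eq:wa} will do. Otherwise take the times given by the induction hypothesis. They are regular for the old curve, and $w'$ is bounded along them, so \eqref{eq:new} gives $w\to a$. This settles the indices in $J\setminus I(W')$. For $i\in J\cap I(W')$ we have $a_i=0$, so $w_i$ has the sign of $w_i'$, which is negative.
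\end{proof}

We can now return to the algorithm.

\begin{theorem}[Global convergence up to the boundary]\label{thm:burg}
Under Assumptions A and B,
\[
\sum_k|z^{k+1}-z^k|<\infty,
\]
so $z^k$ converges to a point $z^*\in C$. Moreover, there are $\tilde z^n\in\intC$ and $\mu^n\in\hat\partial F(\tilde z^n)$ with $\tilde z^n\to z^*$, $F(\tilde z^n)\to0$ and
\begin{equation}\label{eq:kkt}
\tilde z_i^n\mu_i^n\to0\ \text{ for all }i,\qquad\mu_i^n>0\ \text{ whenever }z_i^*=0 .
\end{equation}
\end{theorem}
\begin{proof}
If $\Delta_k=0$, then $z^{k+1}=z^k$ by Lemma \ref{lem:red}. If this happens for all large $k$, then $z^*\in\intC$, and \eqref{eq:prox} gives $0\in\hat\partial F(z^*)$, which proves the theorem. Otherwise we delete the repeated terms. This preserves \eqref{eq:prox}, so we may assume that $\Delta_k>0$ for all $k$.

Let
\[
\Lambda=\{(x,f(x),q):f(x)<r_0,\ q\in\hat\partial f(x)\}.
\]
The function $\min(F,r_0)$ is definable. The point $z=\chi^{-1}(x)$ is a rational function of $e^x$, and the subgradients $q$ of $f$ correspond to the subgradients $\mu$ of $F$ through
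\begin{equation}\label{eq:qmu}
q_i=z_i(1+Kz_i)\mu_i .
\end{equation}
So $\Lambda$ is definable in the variables $(e^x,r,q)$. Along a $C^1$ curve in $\Lambda$, the subgradient inequality applied forwards and backwards gives $\dot r=\langle q,\dot x\rangle$. Thus $\Lambda$ is a contact set.

Define a curve $x(t)$ by $x(-\log r_k)=x^k$ and by affine interpolation in the variable $e^{-t}$. Its coordinates are bounded above, and for $r_{k+1}<e^{-t}<r_k$ we have
\[
|\dot x|=e^{-t}|d^k|/\Delta_k .
\]
If $\Delta_k>r_k^{3/2}$, we label these times steep. Indeed, \eqref{eq:near} gives $|\dot x|=O(e^{-t}r_k^{-3/4})=O(e^{-t/4})$.

If $\Delta_k\le r_k^{3/2}$, we label them regular, with the point $(\tilde x^k,f(\tilde x^k),q^k)$ from Lemma \ref{lem:sharp} and the weights $\omega(z^k)$. Both $e^{-t}$ and $f(\tilde x^k)$ then equal $r_k(1+O(\sqrt{r_k}))$, and $1-\omega_i\le2Ke^{x_i^k}$. By \eqref{eq:near} and \eqref{eq:sharp}, the conditions of Definition \ref{def:curve} hold with $W=\R^m$.

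Lemma \ref{lem:main}(i) now shows that $\sum_k|e^{x^{k+1}}-e^{x^k}|<\infty$. On the bounded range in question, $z$ is a Lipschitz function of $e^x$. Hence $(z^k)$ has finite length.

For \eqref{eq:kkt}, take the points $\chi^{-1}(\tilde x^k)$ and the subgradients given by \eqref{eq:qmu}. By \eqref{eq:near} they have all the stated properties, except possibly the sign condition. Lemma \ref{lem:main}(ii) provides a subsequence with $q_i^k>0$ for all $i$ with $z_i^*=0$.
\end{proof}

The conditions \eqref{eq:kkt} are the KKT conditions for $z\ge0$ in asymptotic form. If $\rho$ is differentiable and $\tilde u^n$ attains the infimum defining $F(\tilde z^n)$, then $\tau^{-1}J_\rho(\tilde u^n)^*\mu^n\in\hat\partial E(\tilde u^n)$. If $\rho$ is injective on $\U$, then $u^k$ itself converges, by compactness.

\begin{corollary}[NoLips]\label{cor:nolips}
Let Assumptions A and B hold, with $\rho$ the identity.
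\begin{enumerate}
\item[(a)] If $G+R$ is Lipschitz near $z^*$, then $0\in\partial(G+R)(z^*)+N_C(z^*)$, where $N_C$ is the normal cone.
\item[(b)] If $E$ is convex, then $z^*$ is a global minimizer.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a) the vectors $\mu^n/\tau$ are bounded. Any cluster point lies in $\partial(G+R)(z^*)$, and by \eqref{eq:kkt} also in $-N_C(z^*)$. In (b), every $z\in C$ satisfies $F(z)\ge F(\tilde z^n)+\langle\mu^n,z-\tilde z^n\rangle$. By \eqref{eq:kkt} and lower semi-continuity, $F(z)\ge0\ge F(z^*)$.
\end{proof}

\begin{example}[Poisson data]
Let $G(z)=\sum_j\big((Az)_j-y_j\log(Az)_j\big)$, where $y>0$ and $A$ is nonnegative with no zero row. For Burg's entropy one may take $L=\|y\|_1$ \cite[Lemma 7]{BBT}. Let $\rho$ be continuous and semialgebraic, let $R$ be lower semi-continuous, semialgebraic and bounded below, and let $E$ be coercive. On $\rho(\U)$, each $(Az)_j$ lies in a compact subset of $(0,\infty)$. So $G$ is analytic near $\rho(\U)$, and Assumptions B hold. The outer iterates therefore converge for every $\tau<1/L$. This includes total variation, $\ell^0$ and truncated quadratic regularizers, and it requires no uniqueness or nondegeneracy of the solution.
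\end{example}

\section{Choices for the Bregman Distance}\label{sec:kernels}

We now drop Assumptions B and ask which other kernels guarantee convergence.

\subsection{Boundaries at Finite Distance}

If the boundary is avoided, or is at finite distance in a separable Hessian metric, then a single comparison curve suffices.

\begin{theorem}\label{thm:other}
Let Assumptions A hold. Suppose that $E|_\U$, $\rho|_\U$, and the restrictions of $G$ and $h$ to bounded semialgebraic sets are definable in one o-minimal structure, which need not be polynomially bounded. Assume one of the following.
\begin{enumerate}
\item[(a)] The closure of $(z^k)$ lies in $\intC$.
\item[(b)] $h(z)=\sum_ih_i(z_i)$, each $h_i$ is $C^2$ in the interior of its domain, $\sqrt{h_i''}$ is integrable near each finite endpoint, and $G+L'h$ is convex on $\intC$ for some $L'\ge0$.
\end{enumerate}
Then $\sum_kD_h(z^{k+1},z^k)^{1/2}<\infty$. In particular, $(z^k)$ has finite length if $h$ is strongly convex on bounded convex subsets of $\intC$.
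\end{theorem}
\begin{proof}
We may assume $r_k>0$ for all $k$. Choose a compact semialgebraic set $S$ containing the iterates, with $S\subset\intC$ in case (a). On $S'=\{z\in S\cap\intC:F(z)\le r_0\}$ define
\[
\Gamma(z)=\sup_{z'\in S'}\big(F(z)-F(z')-D_\phi(z',z)\big),\qquad\Gamma_*(r)=\inf\{\Gamma(z):z\in S',\ F(z)=r\}.
\]
By \eqref{eq:prox}, $\Gamma_*(r_k)\le\Delta_k$. The definable set $F(S')$ contains all $r_k$ with $k\ge1$, hence all small $r>0$. By (T1) we can choose, definably in $r$, a cluster point $\zeta(r)\in S$ of a minimizing sequence for $\Gamma_*(r)$. For small $0<s<r$ we then have
\begin{equation}\label{eq:gap}
\Gamma_*(r)\ge r-s-\bar D(s,r),\qquad\bar D(s,r):=\limsup_{z\to\zeta(r)}\ \limsup_{z'\to\zeta(s)}D_\phi(z',z),
\end{equation}
with limits taken within $\intC$. We claim that $\bar D(s,r)\le(\int_s^r\psi)^2$ for a definable function $\psi\ge0$ that is integrable near $0$.

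In case (a), $\phi$ is convex and $C^1$ on $\intC$, so
\[
\bar D(s,r)\le|\zeta(r)-\zeta(s)|\,|\nabla\phi(\zeta(r))-\nabla\phi(\zeta(s))|.
\]
Take $\psi=|\zeta'|+|(\nabla\phi\circ\zeta)'|$. It is integrable because bounded definable curves have monotone coordinates near $0$.

In case (b), $D_\phi\le(1+\tau L')\sum_iD_{h_i}$, so we can treat each coordinate separately. If $\zeta_i(0+)$ is an interior point, we argue as in (a). Otherwise it is a finite endpoint $p$. By essential smoothness and (T1), $h_i''$ increases towards $p$ near $p$. For $v$ near $p$ and $v'$ between $p$ and $v$, we therefore have
\[
D_{h_i}(v',v)=\Big|\int_{v'}^v|y-v'|\,h_i''(y)\,dy\Big|\le\frac12\Big(\int_{v'}^v\sqrt{h_i''}\Big)^2 .
\]
If $\zeta_i\equiv p$ near $0$, this shows that coordinate $i$ contributes nothing to the iterated limit. If not, $\zeta_i$ tends to $p$ strictly monotonically, and we use the integrable function $\sqrt{h_i''(\zeta_i)}\,|\zeta_i'|$. Summing over $i$ and multiplying by a constant proves the claim.

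After adding $r^{-1/2}$ to $\psi$, we have $\psi(r)\ge r^{-1/2}$, and $\psi$ is nonincreasing near $0$ by (T1). Choose $s$ with $r-s=1/(2\psi(r/2)^2)\le r/4$. Then \eqref{eq:gap} gives $\Gamma_*(r)\ge1/(4\psi(r/2)^2)$. For large $k$ it follows that
\[
\sqrt{\Delta_k}\le2\psi(r_k/2)\Delta_k\le2\int_{r_{k+1}}^{r_k}\psi(r/2)\,dr .
\]
The right-hand side is summable, and Lemma \ref{lem:red} concludes the proof.
\end{proof}

Case (b) includes the Shannon, Fermi-Dirac, Hellinger and fractional power kernels, which are also treated in \cite{CFS}. The new features are that $R$ may be nonconvex and discontinuous, and that $\rho$ may be nonlinear. Unlike \cite{CFS}, we make no claim about stationarity of the limit in this case.

\subsection{A Kernel for Which Convergence Fails}

The matrix analogue of Burg's entropy is the log-determinant on the cone $C$ of positive semidefinite matrices. Theorem \ref{thm:burg} does not extend to it.

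\begin{theorem}\label{thm:counter}
On symmetric $3\times3$ matrices let $h(X)=-\log\det X+\frac\nu2\|X\|_F^2$, with $\nu\ge0$. There are a linear $G$, a polynomial $\rho$, and an indicator function $R$ of a compact semialgebraic set with the following property. For every $\tau>0$ there is a starting point for which Assumptions A hold, all subproblems have unique minimizers, and the cluster points of $(z^k)$ form a circle.
\end{theorem}
\begin{proof}
Let $R$ be the indicator function of $\{u\in\R^3:u_1^2+u_2^2=1,\ 0\le u_3\le1\}$. Put $G(X)=X_{33}$ and $\rho(u)=TX_0T^\top$, where
\[
T=\begin{pmatrix}u_1&-u_2&0\\u_2&u_1&0\\0&0&u_3\end{pmatrix},\quad
X_0=\begin{pmatrix}2&0&1\\0&1&1\\1&1&2\end{pmatrix},\quad
X_0^{-1}=\begin{pmatrix}1&1&-1\\1&3&-2\\-1&-2&2\end{pmatrix}.
\]
The matrix $X_0$ is positive definite, and $Lh-G$ is convex for every $L>0$. Write
\[
u^k=(\cos\theta_k,\sin\theta_k,s_k),\qquad u=(\cos(\theta_k+\vartheta),\sin(\theta_k+\vartheta),\sigma s_k).
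\]
The Bregman distance of $-\log\det$ is $\operatorname{tr}(X^{-1}X')-\log\det(X^{-1}X')-3$, which is invariant under congruences. Between $X'=\rho(u)$ and $X=\rho(u^k)$ it equals
\[
d(\vartheta,\sigma)=2+2\sin^2\vartheta+\sin2\vartheta-2\sigma(3\cos\vartheta+\sin\vartheta)+4\sigma^2-2\log\sigma .
\]
This function is nonnegative and tends to infinity as $\sigma\to0$ or $\sigma\to\infty$. It vanishes only if $X'=X$, that is, only at $(0,1)$, with $\vartheta$ taken modulo $2\pi$.

Let $Q_\vartheta$ be the rotation of the plane by $\vartheta$, let $v=(1,1)^\top$, and put $\eps=s_k^2$. Then $\tau E_{u^k}(u)$ equals
\[
\Phi_\eps(\vartheta,\sigma)=2\tau\eps\sigma^2+d(\vartheta,\sigma)+\nu\sin^2\vartheta+\nu\eps|\sigma Q_\vartheta v-v|^2+2\nu\eps^2(\sigma^2-1)^2 .
\]
Since $\Phi_\eps\ge d$ and $\Phi_\eps(0,1)=2\tau\eps$, all global minimizers tend to $(0,1)$ as $\eps\downarrow0$. At $(0,1)$ and $\eps=0$,
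\[
\nabla\Phi_0=0,\qquad\nabla^2\Phi_0=\begin{pmatrix}10+2\nu&-2\\-2&10\end{pmatrix},\qquad\partial_\eps\nabla\Phi_\eps=\begin{pmatrix}0\\4\tau\end{pmatrix}.
\]
By the implicit function theorem, the minimizer is unique for small $\eps$, and
\[
\vartheta=-\kappa\eps+O(\eps^2),\qquad\sigma=1-(5+\nu)\kappa\eps+O(\eps^2),\qquad\kappa=\frac{2\tau}{24+5\nu}.
\]
Take $s_0>0$ small. Then $s_k$ decreases, so the constraint $u_3\le1$ is inactive, and $s_k\to0$. As $\log(s_{k+1}/s_k)=O(s_k^2)$, this forces $\sum_ks_k^2=\infty$. Hence $\theta_k\to-\infty$, with increments tending to zero. The cluster points of $(z^k)$ are thus all the matrices $\diag(Q_\theta\diag(2,1)Q_\theta^\top,0)$, $\theta\in\R$, and these form a circle.
\end{proof}

For $\nu>0$ this kernel is strongly convex and analytic in $\intC$. The energy is semialgebraic and continuous on its domain. So the example satisfies all assumptions of \cite[Theorem 1]{GM} except the interior condition, which therefore cannot be removed for general kernels.

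\section{Conclusions}

Whether nonconvex majorization-minimization converges up to the boundary depends on the kernel. It converges for separable kernels whose boundary is at finite distance. It also converges for Burg's entropy, although the scaled K\L\ inequality fails there. It can fail to converge for the log-determinant, even with a linear outer function.

Our results do not decide the question for separable kernels that grow faster than the logarithm, such as $\sum_i1/z_i$. For Burg's entropy, they leave open the cases of o-minimal structures that are not polynomially bounded, of outer functions whose gradient is not Lipschitz up to the boundary, and of nonconvex subproblems that are solved only to stationarity.

\begin{thebibliography}{99}

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

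\bibitem{ABS} {\sc H.~Attouch, J.~Bolte, and B.~F. Svaiter}, {\em Convergence of descent methods for semi-algebraic and tame problems}, Math. Program., 137 (2013), pp.~91--129.

\bibitem{BBT} {\sc H.~H. Bauschke, J.~Bolte, and M.~Teboulle}, {\em A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications}, Math. Oper. Res., 42 (2017), pp.~330--348.

\bibitem{BDLM} {\sc J.~Bolte, A.~Daniilidis, O.~Ley, and L.~Mazet}, {\em Characterizations of \L ojasiewicz inequalities: subgradient flows, talweg, convexity}, Trans. Amer. Math. Soc., 362 (2010), pp.~3319--3363.

\bibitem{BSTV} {\sc J.~Bolte, S.~Sabach, M.~Teboulle, and Y.~Vaisbourd}, {\em First order methods beyond convexity and Lipschitz gradient continuity with applications to quadratic inverse problems}, SIAM J. Optim., 28 (2018), pp.~2131--2151.

\bibitem{CFS} {\sc H.~Chen, J.~Fan, and A.~M.-C. So}, {\em A unified framework for iterate convergence of Bregman proximal methods}, arXiv:2608.05536 (2026).

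\bibitem{CS} {\sc H.~Chen and A.~M.-C. So}, {\em On the iterate convergence of Bregman projected gradient method}, arXiv:2608.05035 (2026).

\bibitem{DMT} {\sc A.~De~Marchi, Y.~Malitsky, and A.~B. Taylor}, {\em Mirror descent algorithms with logarithmic barriers}, arXiv:2608.22834 (2026).

\bibitem{vdDM} {\sc L.~van den Dries and C.~Miller}, {\em Geometric categories and o-minimal structures}, Duke Math. J., 84 (1996), pp.~497--540.

\bibitem{GM} {\sc J.~Geiping and M.~Moeller}, {\em Composite optimization by nonconvex majorization-minimization}, arXiv:1802.07072 (2018).

\bibitem{Gr} {\sc V.~Grandjean}, {\em Gradient trajectories for plane singular metrics I: oscillating trajectories}, arXiv:1205.6749 (2012).

\bibitem{K} {\sc K.~Kurdyka}, {\em On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier, 48 (1998), pp.~769--783.

\bibitem{KMP} {\sc K.~Kurdyka, T.~Mostowski, and A.~Parusi\'nski}, {\em Proof of the gradient conjecture of R.~Thom}, Ann. of Math., 152 (2000), pp.~763--792.

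\bibitem{Mi} {\sc C.~Miller}, {\em Expansions of the real field with power functions}, Ann. Pure Appl. Logic, 68 (1994), pp.~79--94.

\end{thebibliography}

\end{document}
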